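\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Positive zero divisors in the set algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pouzet proved that if two nonzero homogeneous elements of the set algebra have product zero, then their supports have a transversal whose size is bounded in terms of the degrees. He raised the possibility of a quadratic bound. We prove a cubic bound when one of the two elements has nonnegative values, and we find the optimal bound, which is quadratic, for the support of that element. The general question is not settled here. We reduce the existence of a polynomial bound to the case of nilpotent elements, and we show that our linear estimate for matchings fails without positivity.
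\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set and $k$ a field of characteristic zero. The \emph{set algebra} of $E$ is the commutative graded algebra $A=\bigoplus_{n\geq 0}A_n$, where $A_n$ consists of the $k$-valued functions on the $n$-element subsets of $E$. The product of $h\in A_m$ and $u\in A_n$ is given by
$$(hu)(W)=\sum_{P\subseteq W,\ |P|=m}h(P)\,u(W\smallsetminus P).$$
For finite $E$, this is the quotient of a polynomial ring by the squares of the variables. Cameron \cite{Cameron} used the invariants of $A$ to study the orbits of a permutation group on finite sets. He conjectured that they form a domain when the group has no finite orbit on $E$.

This conjecture was proved by Pouzet \cite{Pouzet}, by means of a statement about arbitrary zero divisors. The support of $u\in A_n$ is the family of sets on which $u$ does not vanish. We write $\tau(u)$ for the least size of a set that meets every member of $\supp(u)$, and $\tau(h,u)$ for the corresponding number for $\supp(h)\cup\supp(u)$. Pouzet showed that
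$$\tau(m,n):=\sup\{\tau(h,u)\mid 0\neq h\in A_m,\ 0\neq u\in A_n,\ hu=0\}$$
is finite, the supremum being taken over all $E$ and $k$.

His proof goes through Ramsey's theorem, and the bound that it produces is enormous already for $m=n=2$. On the other hand, he showed that
$$\tau(m,1)=2m\quad\text{and}\quad \tau(m,n)\geq (m+1)(n+1)-2,$$
and he left open whether $\tau(m,n)$ has a simple upper bound, for instance one that is quadratic in $m+n$. The equality for $n=1$ is a weighted form of the theorem of Gottlieb \cite{Gottlieb} and Kantor \cite{Kantor} on the rank of inclusion matrices. The question for general $n$ thus asks how far that theorem extends to weighted hypergraphs.

We do not settle this question in general. What we obtain is a polynomial bound when one of the two factors has nonnegative values, the other one being arbitrary. This covers, in particular, the characteristic function of any hypergraph. Let $\nu(u)$ denote the largest number of pairwise disjoint members of $\supp(u)$. We prove the following (see Theorem~\ref{main} for a version over any field of characteristic zero, and Example~\ref{sharp} for optimality).

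\medskip
\noindent{\bf Theorem}. Let $k=\CC$ and $m,n\geq 1$. Suppose that $h\in A_m$ and $u\in A_n$ are nonzero, that $hu=0$, and that the values of $u$ are nonnegative real numbers.
\begin{enumerate}
\item[i)] We have $\nu(u)\leq 2m$ and $\tau(u)\leq m(n+1)$. Both bounds are attained for every $m$ and $n$.
\item[ii)] We have $\tau(h,u)\leq \frac12\, mn(n+3)$.
\end{enumerate}
\medskip

The bound for $\nu(u)$ suggests an approach to the general question. Since $\tau(u)\leq n\cdot\nu(u)$, an inequality $\nu(u)\leq Cm$ valid for all zero divisors would give $\tau(m,n)\leq 2Cmn$. We show that no such inequality holds. Whenever $n$ is a power of $2$, there is a complex $u\in A_n$ with
$$u^2=0\quad\text{and}\quad \nu(u)\geq\tfrac23\, n^{\log_2 (5/2)},$$
where the exponent is about $1.32$. These examples do not rule out a quadratic bound for $\tau(m,n)$.

In Section 2 we prove two lemmas on arbitrary zero divisors, and we deduce that a polynomial bound for $\tau(m,n)$ is equivalent to one for nilpotent elements. Section 3 treats positive zero divisors and gives an application to incidence matrices. The examples with complex values are constructed in Section 4.

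\section{Definitions and basic properties}

A \emph{transversal} of a family of sets is a set that meets each of its members. We put $\tau(0)=\nu(0)=0$. The union of a maximal collection of pairwise disjoint members of $\supp(u)$ is a transversal, hence
\begin{equation}\label{tau_nu}
\tau(u)\leq n\cdot\nu(u)\quad\text{for all } u\in A_n,\ n\geq 1.
\end{equation}
The set $E$ is allowed to be infinite; all the sums that appear below are finite.

We will use two operations on $A$. Given $X\subseteq E$ and $u\in A_n$, let $u^X\in A_n$ be the function that agrees with $u$ on the sets disjoint from $X$ and vanishes on the others. The map $u\mapsto u^X$ is a ring endomorphism of $A$, and $X$ is a transversal of $\supp(u)$ if and only if $u^X=0$. When $X=\{x\}$, we write $u^x$.

For $x\in E$ and $u\in A_n$, with $n\geq 1$, we define $\partial_xu\in A_{n-1}$ by
$$(\partial_xu)(P)=\begin{cases}u(P\cup\{x\}) &\text{if } x\notin P,\\ 0&\text{if }x\in P,\end{cases}$$
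and we let $\partial_x$ be zero on $A_0$. In a partition of $W\cup\{x\}$ into two sets, the point $x$ lies in exactly one of them. This gives
\begin{equation}\label{leibniz}
\partial_x(fg)=(\partial_xf)\,g^x+f^x\,(\partial_xg).
\end{equation}

Our first lemma says that a zero divisor becomes nilpotent of small order once a few points are removed. The computation is the one used in differential algebra to show that a radical differential ideal containing $ab$ also contains $a'b$; see \cite[Chapter~I]{Kaplansky}.

\begin{lemma}\label{nilpotent}
Let $h\in A_m$ and $u\in A_n$ satisfy $hu=0$. For every $B\in\supp(h)$, we have
$$(u^B)^{m+1}=0.$$
\end{lemma}

\begin{proof}
We first show that for $g,v\in A$, $x\in E$ and $j\geq 1$,
\begin{equation}\label{step}
gv^j=0\quad\text{implies}\quad (\partial_xg)\,(v^x)^{j+1}=0.
\end{equation}
Applying the endomorphism $f\mapsto f^x$ to the hypothesis gives $g^x(v^x)^j=0$. Applying $\partial_x$ instead and using (\ref{leibniz}) gives
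$$(\partial_xg)(v^x)^j+j\,g^x(v^x)^{j-1}\,\partial_xv=0.$$
After multiplication by $v^x$ the second term vanishes, and we obtain (\ref{step}).

Now write $B=\{b_1,\ldots,b_m\}$. Starting from $hu=0$, we apply (\ref{step}) successively with $x=b_1,\ldots,b_m$. The result is
$$(\partial_{b_m}\cdots\partial_{b_1}h)\cdot(u^B)^{m+1}=0.$$
The first factor is the scalar $h(B)$, which is nonzero.
\end{proof}

The second lemma will allow us to pass from transversals of $\supp(u)$ to transversals of $\supp(h)$.

\begin{lemma}\label{link}
Let $h\in A_m$ and $u\in A_n$ be nonzero, with $m,n\geq 1$ and $hu=0$. Suppose that $X$ is a transversal of $\supp(u)$ and that $h^X\neq 0$. Then there is a nonzero $v\in A_{n'}$, with $1\leq n'<n$, such that $h^Xv=0$ and every nonzero value of $v$ is a value of $u$.
\end{lemma}

\begin{proof}
Choose $S\in\supp(u)$ for which $r=|S\cap X|$ is smallest, and put $T=S\cap X$. Note that $r\geq 1$. Let $n'=n-r$ and define $v\in A_{n'}$ by
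$$v(P)=\begin{cases}u(P\cup T)&\text{if }P\cap X=\emptyset,\\ 0&\text{otherwise.}\end{cases}$$
Since $v(S\smallsetminus T)=u(S)$, we have $v\neq 0$.

The product $h^Xv$ vanishes on every set that meets $X$. Consider now $W\subseteq E\smallsetminus X$ with $|W|=m+n'$. We have
$$0=(hu)(W\cup T)=\sum_{P\subseteq W\cup T,\ |P|=m}h(P)\,u\big((W\cup T)\smallsetminus P\big).$$
If $P$ meets $T$, then $(W\cup T)\smallsetminus P$ has fewer than $r$ points in $X$, so the corresponding term is zero by the choice of $r$. The remaining terms add up to $(h^Xv)(W)$. Therefore $h^Xv=0$. Finally, $n'\neq 0$, since a nonzero scalar cannot annihilate $h^X$.
\end{proof}

We now iterate this lemma. The scheme of removing a transversal in order to lower the degree is familiar from the argument of Nisan and Smolensky that bounds the decision tree depth of a Boolean function; see \cite{BdW}.

\begin{proposition}\label{chain}
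Let $h\in A_m$ and $u\in A_n$ be nonzero, with $m,n\geq 1$ and $hu=0$. There are integers $n=n_1>\cdots>n_t\geq 1$ and nonzero elements $v_i\in A_{n_i}$ with the following properties.
\begin{enumerate}
\item[i)] Every nonzero value of $v_i$ is a value of $u$.
\item[ii)] Each $v_i$ is annihilated by a nonzero element of $A_m$.
\item[iii)] We have $\tau(h,u)\leq\tau(v_1)+\cdots+\tau(v_t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$. Put $v_1=u$ and let $X$ be a transversal of $\supp(u)$ of size $\tau(u)$. If $h^X=0$, then $X$ is also a transversal of $\supp(h)$, and we take $t=1$. By Lemma~\ref{link}, this is always the case when $n=1$.

If $h^X\neq 0$, let $v$ be given by Lemma~\ref{link}, and let $v_2,\ldots,v_t$ be obtained by applying the inductive hypothesis to the pair $(h^X,v)$. Properties i) and ii) are clear. A member of $\supp(h)\cup\supp(u)$ either meets $X$ or belongs to $\supp(h^X)$. Hence $\tau(h,u)\leq |X|+\tau(h^X,v)$, which gives iii).
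\end{proof}

For $r,n\geq 1$, let $\eta(r,n)$ be the supremum of $\tau(u)$ over all $E$, all $k$ of characteristic zero, and all $u\in A_n$ with $u^{r+1}=0$.

\begin{corollary}\label{reduction}
For all positive integers $m$, $n$ and $r$, we have
$$\tau(m,n)\leq mn+\sum_{j=1}^n\eta(m,j)\quad\text{and}\quad \eta(r,n)\leq\max_{1\leq i\leq r}\tau(in,n).$$
In particular, $\tau(m,n)$ is bounded by a polynomial in $m$ and $n$ if and only if $\eta(r,n)$ is bounded by a polynomial in $r$ and $n$.
\end{corollary}

\begin{proof}
Suppose that $v\in A_j$ is annihilated by a nonzero element of $A_m$. By Lemma~\ref{nilpotent}, there is a set $B$ with $m$ elements such that $(v^B)^{m+1}=0$. Therefore
$$\tau(v)\leq |B|+\tau(v^B)\leq m+\eta(m,j).$$
The first inequality now follows from Proposition~\ref{chain}.

For the second one, let $u\in A_n$ be nonzero, with $u^{r+1}=0$, and let $i$ be the largest integer such that $u^i\neq 0$. Then $1\leq i\leq r$, and the pair $(u^i,u)$ gives $\tau(u)\leq\tau(in,n)$.
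\end{proof}

\section{Positive zero divisors and incidence matrices}

We only need positivity in order to exclude cancellation in the powers of $u$, so we define it in a way that makes sense over any field of characteristic zero.

\begin{definition}
An element $u\in A_n$ is \emph{positive} if its nonzero values lie in a subset of $k\smallsetminus\{0\}$ that is closed under addition and multiplication.
\end{definition}

\begin{example}
If $k=\CC$ and the values of $u$ are nonnegative real numbers, then $u$ is positive. Over any $k$, the characteristic function of a family of $n$-element sets is positive. So is an element whose nonzero values are algebraically independent over $\QQ$: one takes the set of all nonzero polynomials in these values with nonnegative integer coefficients.
\end{example}

\begin{theorem}\label{main}
Let $h\in A_m$ and $u\in A_n$ be nonzero, with $m,n\geq 1$ and $hu=0$. If $u$ is positive, then the following hold.
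\begin{enumerate}
\item[i)] $\nu(u)\leq 2m$.
\item[ii)] $\tau(u)\leq m(n+1)$.
\item[iii)] $\tau(h,u)\leq\frac12\,mn(n+3)$.
\end{enumerate}
\end{theorem}

Before giving the proof, we state a consequence for hypergraphs.

\begin{corollary}\label{incidence}
Let $\mathcal H$ be a family of $n$-element subsets of a finite set $E$, and let $m\geq 1$. Consider the matrix whose rows are indexed by the $m$-element sets $B$ and whose columns are indexed by the $(m+n)$-element sets $W$, the entry being $1$ if $B\subseteq W$ and $W\smallsetminus B\in\mathcal H$, and $0$ otherwise. The rows are linearly independent over $\QQ$ in each of the following cases:
\begin{enumerate}
\item[i)] $\mathcal H$ has $2m+1$ pairwise disjoint members.
\item[ii)] $\mathcal H$ has no transversal with at most $m(n+1)$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
A linear relation among the rows is an element of $A_m$ that annihilates the characteristic function of $\mathcal H$. It is therefore enough to apply i) and ii) in Theorem~\ref{main}.
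\end{proof}

When $\mathcal H$ consists of all the singletons, this is the theorem of Gottlieb and Kantor for the inclusions of $m$-element sets in $(m+1)$-element sets, with its optimal hypothesis $|E|\geq 2m+1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $B\in\supp(h)$. We claim that $\nu(u^B)\leq m$. Suppose, on the contrary, that $S_0,\ldots,S_m\in\supp(u^B)$ are pairwise disjoint, and let $W$ be their union. We have
$$(u^B)^{m+1}(W)=\sum u(P_0)\cdots u(P_m),$$
the sum being over the ordered partitions of $W$ into $m+1$ sets of size $n$. At least one term is nonzero, namely the one given by $(S_0,\ldots,S_m)$. Since $u$ is positive, the sum is nonzero. This contradicts Lemma~\ref{nilpotent} and proves the claim.

In a collection of pairwise disjoint members of $\supp(u)$, at most $m$ meet $B$, and by the claim at most $m$ are disjoint from $B$. This gives i). The claim and (\ref{tau_nu}) also give
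$$\tau(u)\leq |B|+\tau(u^B)\leq m+mn,$$
which is ii).

For iii), let $v_1,\ldots,v_t$ be as in Proposition~\ref{chain}. Each $v_i$ is positive, since its nonzero values are values of $u$, and it is annihilated by a nonzero element of $A_m$. By ii), we have $\tau(v_i)\leq m(n_i+1)$. The $n_i$ are distinct integers between $1$ and $n$, hence
$$\tau(h,u)\leq\sum_{j=1}^n m(j+1)=\frac{mn(n+3)}{2}.\qedhere$$
\end{proof}

\begin{example}\label{sharp}
The bounds in i) and ii) are attained for all $m$ and $n$ (compare the lower bound for $\tau(m,n)$ in \cite{Pouzet}). Let $E$ be the disjoint union of sets $X_1,Y_1,\ldots,X_m,Y_m$, each with $n$ elements. Let $\alpha_i,\beta_i\in A_1$ be the characteristic functions of $X_i$ and $Y_i$, and put
$$w_i=\sum_{a=0}^n\alpha_i^a\beta_i^{n-a},\qquad u=\sum_{i=1}^m w_i,\qquad h=\prod_{i=1}^m(\alpha_i-\beta_i).$$
Since $\alpha_i^{n+1}=\beta_i^{n+1}=0$, we have $(\alpha_i-\beta_i)w_i=0$, and therefore $hu=0$. Moreover, $h$ takes the value $1$ on any set consisting of one point from each $X_i$, so $h\neq 0$.

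The value of $w_i$ on a subset of $X_i\cup Y_i$ with $a$ points in $X_i$ and $n-a$ points in $Y_i$ is $a!(n-a)!$. Thus $u$ is positive, and its support consists of all the $n$-element subsets of the $m$ disjoint sets $X_i\cup Y_i$, each of size $2n$. It follows that $\nu(u)=2m$ and $\tau(u)=m(n+1)$.
\end{example}

\begin{remark}
For $n=1$, the bound in iii) equals $2m$ and is optimal by the example. We do not know whether, for general $n$, it can be replaced by a constant multiple of $mn$.
\end{remark}

\section{Zero divisors with complex values}

In this section $k=\CC$. We show that assertions i) and ii) in Theorem~\ref{main} fail without positivity, the first one by more than any constant factor. We start from a small example and substitute it into itself repeatedly, a standard way of separating complexity measures of Boolean functions; see \cite{NS}.

Let $\omega$ be a primitive cube root of unity. For $0\leq a<b\leq 4$, define $c_{ab}$ by
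$$c_{0b}=1,\qquad c_{12}=c_{34}=1,\qquad c_{13}=c_{24}=\omega,\qquad c_{14}=c_{23}=\omega^2.$$

\begin{lemma}\label{five}
If $y_0,\ldots,y_4$ are elements of square zero in a commutative $\CC$-algebra, then $\sum_{a<b}c_{ab}y_ay_b$ has square zero.
\end{lemma}

\begin{proof}
The square is equal to
$$2\sum_{a<b<d<e}(c_{ab}c_{de}+c_{ad}c_{be}+c_{ae}c_{bd})\,y_ay_by_dy_e.$$
If $a=0$, the expression in parentheses is $c_{de}+c_{be}+c_{bd}$. These three numbers are $1$, $\omega$ and $\omega^2$ in some order, so their sum vanishes. If $a=1$, the expression is $1+\omega^2+\omega^4=0$.
\end{proof}

\begin{theorem}\label{complex}
Let $j\geq 0$ and $n=2^j$. On a set with $5^j$ elements, there is $q_j\in A_n$ such that
$$q_j^2=0,\qquad \tau(q_j)=n^2,\qquad \nu(q_j)\geq\frac23\Big(\frac52\Big)^j.$$
\end{theorem}

\begin{proof}
Let $E_0$ be a single point and $q_0\in A_1$ the function with value $1$. Suppose that $q_j$ has been defined on $E_j$. Let $E_{j+1}$ be the disjoint union of five copies of $E_j$, and let $y_0,\ldots,y_4$ be the corresponding copies of $q_j$, extended by zero. We put
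$$q_{j+1}=\sum_{a<b}c_{ab}y_ay_b.$$
This has degree $2^{j+1}$, and its square is zero by Lemma~\ref{five} and induction.

Since the five copies are disjoint and all the $c_{ab}$ are nonzero, the support of $q_{j+1}$ consists of the sets $S\cup S'$ with $S\in\supp(y_a)$, $S'\in\supp(y_b)$ and $a\neq b$. A set is therefore a transversal of $\supp(q_{j+1})$ if and only if it is a transversal of $\supp(y_a)$ for at least four values of $a$. We conclude that $\tau(q_{j+1})=4\tau(q_j)$, hence $\tau(q_j)=4^j$.

Put $\nu_j=\nu(q_j)$. Consider the multigraph on $\{0,\ldots,4\}$ formed by $\lfloor\nu_j/2\rfloor$ copies of a $5$-cycle, together with two disjoint edges if $\nu_j$ is odd. It has at least $(5\nu_j-1)/2$ edges, and each vertex has degree at most $\nu_j$. For every $a$, we can thus assign pairwise disjoint members of $\supp(y_a)$ to the edges at $a$. Taking for each edge the union of the two sets assigned to it, we obtain pairwise disjoint members of $\supp(q_{j+1})$. Therefore $\nu_{j+1}\geq(5\nu_j-1)/2$, that is,
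$$\nu_{j+1}-\frac13\geq\frac52\Big(\nu_j-\frac13\Big).$$
Since $\nu_0=1$, the lower bound for $\nu_j$ follows.
\end{proof}

Taking $h=u=q_j$, we see that the ratio $\nu(u)/m$ is unbounded for arbitrary zero divisors. We also obtain a lower bound for $\tau(m,n)$, which exceeds $(m+1)(n+1)-2$ whenever it applies with $n\geq 2$.

\begin{corollary}\label{lower}
If $n$ is a power of $2$ and $m$ is a positive multiple of $n$, then there are nonzero $h\in A_m$ and $u\in A_n$ with $hu=0$ and $\tau(u)=2mn$. In particular, $\tau(m,n)\geq 2mn$.
\end{corollary}

\begin{proof}
Write $n=2^j$ and $m=rn$. Let $y_1,z_1,\ldots,y_r,z_r$ be copies of $q_j$ on $2r$ disjoint sets, and put
$$u=\sum_{i=1}^r(y_i+z_i)\quad\text{and}\quad h=\prod_{i=1}^r(y_i-z_i).$$
The element $h$ is nonzero, being a product of nonzero elements supported on disjoint sets. We have $hu=0$, since $(y_i-z_i)(y_i+z_i)=y_i^2-z_i^2=0$. Finally, $\tau(u)=2r\cdot\tau(q_j)=2mn$.
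\end{proof}

\begin{remark}
A sum of $r$ copies of $q_j$ on disjoint sets has vanishing $(r+1)$-st power. With the notation of Corollary~\ref{reduction}, this gives $\eta(r,n)\geq rn^2$ when $n$ is a power of $2$. We know of no example with $u^{r+1}=0$ and $\tau(u)>rn^2$. By Corollary~\ref{reduction}, any polynomial upper bound for $\eta(r,n)$ would give one for $\tau(m,n)$.
\end{remark}

\end{document}
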